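# A Uniformly Second-Order Temporal Integrator for Fluctuating Hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a temporal integrator for a concentration field that is advected by a fluctuating Stokes flow and acts back on it through buoyancy. The scheme advances two copies of the fluid with the implicit trapezoidal rule and uses a different combination of them in each half of the time step. We prove that it is second-order weakly accurate for the nonlinear equations. The error constant depends neither on the relaxation times of the velocity modes nor on their number, so no separation of time scales is needed. For covariances, the error bound is proportional to the temperature, and second order is retained in the linearized regime. The results also apply to fast–slow Langevin systems with constant friction and state-dependent coupling. The trapezoidal rule is essential: exact sampling of the step-averaged velocity reduces the uniform order to at most one.

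## I. Introduction and Background

In fluctuating hydrodynamics (FHD), a slowly diffusing concentration is advected by thermal velocity fluctuations whose lifetime decreases as the inverse square of the wavenumber. A time step adapted to the concentration typically resolves the longest velocity modes and exceeds the lifetime of the shortest by orders of magnitude. The unresolved modes cannot be dropped, because they renormalize diffusion through the advective term [3].

Delong, Sun, Griffith, Vanden-Eijnden and Donev [1], building on [2], gave separate integrators for the inertial equations and for their overdamped limit. These have weak order two for linearized equations and order one for multiplicative noise. They also found that the overdamped approximation fails at small wavenumbers in gravity. They closed by asking for an integrator that has weak order one *uniformly* in the separation of scales and captures the effect of the term $\boldsymbol v\cdot\nabla c$. They expected that exponential integration of the velocity would be needed.

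Several works bear on this question. Atzberger, Kramer and Peskin [4] integrate fluid modes exactly and give a formal error analysis for under-resolved modes. The schemes of [5,6] for multiplicative Ornstein–Uhlenbeck noise are asymptotic preserving, and [6] mentions a midpoint discretization of the fast variable. The closest uniform bounds that we know are due to Bréhier. He obtains strong order $1/2$ for a single fast mode without feedback [7], and strong and weak order $1/2$ in the Smoluchowski–Kramers regime [8]. Uniformly accurate methods also exist for other kinds of stiffness, such as penalized constraints [9].

Here we answer the question of [1] for constant viscosity, with order two in place of order one. Our integrator has the following properties:

1. Its weak error is $O(\Delta t^2)$ for the nonlinear equations, including the back-reaction on the fluid. No commutativity or ellipticity of the noise is assumed.
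2. The bound is uniform over all spectra of relaxation times and in the number of modes.
3. The error in covariances is $O(k_BT\,\Delta t^2)$.
4. The only linear system for the velocity is the usual Crank–Nicolson Stokes problem.

In the overdamped limit the method reduces to a member of the family of Ninomiya and Ninomiya [10], from which we take the weights of the two half steps. What is new is that these weights still work at every correlation time when both noises are passed through the trapezoidal rule, and that the back-reaction can be treated in the same way.

The rest of this section states the equations. Section II gives the scheme and the main theorem, and Section III the order conditions behind it. Section IV specializes to tracer diffusion, and Section V concludes. The proofs are in the appendices.

### A. Model equations

Let $c_t$ be a signed measure on $\mathbb R^d$ or on a torus, and write $c(\psi)=\int\psi\,dc$. We couple it to an arbitrary finite number of velocity amplitudes $v_k$:

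$$
\frac{d}{dt}c_t(\psi)=c_t(L_0\psi)+\sum_k v_k(t)\,c_t(\sigma_k\cdot\nabla\psi),\qquad L_0=\chi\nabla^2+f\cdot\nabla, \tag{1}
$$

$$
\tau_k\frac{dv_k}{dt}=-v_k+c_t(g_k)+\sqrt{2\Theta}\,\mathcal W_k(t). \tag{2}
$$

Here $f$ and $\sigma_k$ are vector fields, $g_k$ are functions, $\mathcal W_k$ are independent white noises, and $\Theta$ is the thermal energy. The relaxation times $\tau_k>0$ are arbitrary. The initial measure $c_0$ is deterministic. The $v_k(0)$ are independent Gaussians with means $\bar v_k$ and the equilibrium variances $\Theta/\tau_k$.

We write $\|\cdot\|_m$ for the norm of $C^m_b$ and $\|\cdot\|_{-m}$ for the dual norm. We assume that $\chi,\Theta\in[0,1]$, that $c_0$ has total variation at most one, and that for every $m$

$$
\|f\|_m+\sum_k\|\sigma_k\|_m\bigl(1+|\bar v_k|+\|g_k\|_m\bigr)\le A_m. \tag{3}
$$

The observables are

$$
\Phi[c]=\Phi\bigl(c_{T_1}(\psi_1),\dots,c_{T_I}(\psi_I)\bigr),\qquad 0<T_1\le\dots\le T_I=T,
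$$

with $\Phi$ smooth and $\psi_i\in C_b^\infty$. They include static structure factors and time correlation functions.

### B. Fast–slow Langevin systems

For $\chi=0$ and $c_t=\delta_{\boldsymbol x(t)}$, equation (1) becomes $\dot{\boldsymbol x}=f+\sum_k\sigma_kv_k$. This contains the fast–slow system of [1, Sec. III] when the friction $\boldsymbol C\succ0$ is constant and the energy is $U(\boldsymbol x)+\frac12\boldsymbol y^T\boldsymbol\Psi\boldsymbol y$ with constant $\boldsymbol\Psi\succ0$. The coupling $\boldsymbol B(\boldsymbol x)$ may depend on the slow variable, subject to (3).

To see this, set $\boldsymbol v=\epsilon^{-1}\boldsymbol C^{1/2}\boldsymbol\Psi\boldsymbol y$ and use an eigenbasis of $\epsilon^2(\boldsymbol C^{1/2}\boldsymbol\Psi\boldsymbol C^{1/2})^{-1}$. The eigenvalues are the $\tau_k$, and

$$
\sigma=-\boldsymbol B\boldsymbol C^{-1/2},\qquad g=\boldsymbol C^{-1/2}\bigl(\boldsymbol B^\star\partial_{\boldsymbol x}U-\Theta\,\partial_{\boldsymbol x}\cdot\boldsymbol B^\star\bigr).
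$$

Noise acting directly on $\boldsymbol x$ is written in Stratonovich form and represented by additional modes with $g_k=0$ and $\tau_k\to0$.

## II. A Trapezoidal Integrator with Two Velocity Fields

### A. The scheme

Let $h=\Delta t\le1$ and $t_n=nh$. Define a square wave on $[0,1]$ by

$$
\varphi(x)=\sqrt2\quad(x<\tfrac12),\qquad \varphi(x)=-\sqrt2\quad(x\ge\tfrac12),
$$

and put $a_k=h/(2\tau_k+h)$. We carry two velocities, $v^0$ and $v^1$. The first starts from the physical initial condition. The second starts from an independent equilibrium sample with mean zero.

> **Algorithm 1.** One step from $t_n$ to $t_{n+1}$, with $x=(t-t_n)/h$.
>
> 1. For $i=0,1$, draw independent standard normal variables $W_k^{i,n}$ and set
> $$\xi_k^{i,n}=(1-a_k)v_k^{i,n}+a_k\sqrt{2\Theta/h}\;W_k^{i,n}.$$
> 2. Solve (1) over the two half steps with the velocity
> $$v_k(t)=\xi_k^{0,n}+\varphi(x)\,\xi_k^{1,n}+a_k\,c_t(g_k).$$
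> Record the force averages
> $$G_k^{0,n}=\int_0^1c_t(g_k)\,dx,\qquad G_k^{1,n}=\int_0^1\varphi(x)\,c_t(g_k)\,dx.$$
> 3. For $i=0,1$, set
> $$v_k^{i,n+1}=2\xi_k^{i,n}-v_k^{i,n}+2a_kG_k^{i,n}.$$

Stages 1 and 3 together are the implicit trapezoidal rule for (2) with force $G^{i,n}$. Stage 2 consists of two autonomous deterministic problems. The relaxation times enter them only through $\xi$ and the numbers $a_k\in(0,1)$. We denote the resulting concentration by $c^h$.

### B. Uniform accuracy

**Theorem 1.** *Assume (3), and let the $T_i$ be multiples of $h$. For every integer $\ell\ge0$,*

$$
\sup_{0\le\Theta\le1}\Bigl|\partial_\Theta^\ell\bigl(E\,\Phi[c^h]-E\,\Phi[c]\bigr)\Bigr|\le Ch^2, \tag{4}
$$

*where the derivative is taken at fixed $f,\sigma_k,g_k$. The constant depends only on $d$, $\ell$, $\Phi$, the $\psi_i$, the $T_i$ and finitely many $A_m$. In particular, it is independent of the $\tau_k$ and of the number of modes.*

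The covariance of $c_{T_1}(\psi_1)$ and $c_{T_2}(\psi_2)$ vanishes at $\Theta=0$, both for the equations and for the scheme. The $\Theta$-derivatives of the means are bounded (Appendix B), so the cases $\ell=0,1$ give

$$
\bigl|\operatorname{Cov}\bigl(c^h_{T_1}(\psi_1),c^h_{T_2}(\psi_2)\bigr)-\operatorname{Cov}\bigl(c_{T_1}(\psi_1),c_{T_2}(\psi_2)\bigr)\bigr|\le C\,\Theta h^2. \tag{5}
$$

Dividing by $\Theta$ and letting $\Theta\to0$ gives uniform second order for the covariances of linearized FHD.

At fixed $h$, the law of $c^h$ has a limit when any subset of the $\tau_k$ tends to zero. For those modes $a_k=1$ and $\xi_k^{i,n}=\sqrt{2\Theta/h}\,W_k^{i,n}$. Since (4) is uniform, $E\,\Phi[c]$ also has a limit, and (4) and (5) hold for it. This is the overdamped dynamics, whose Stratonovich form is discussed in [3,11].

### C. Inexact half steps

Stage 2 need not be solved exactly.

**Proposition 2.** *Suppose that each half step is approximated by a method that keeps the total variation of $c$ at most one. Suppose that, for some $m\ge1$, its local errors in $c$ and in $\int c\,dt$ are $O(h^3)$ in root mean square in the norm $\|\cdot\|_{-m}$. Then (4) holds with $\ell=0$. The following methods satisfy these conditions uniformly:*

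1. *for $\chi=0$ and $c=\delta_{\boldsymbol x}$, one step of an explicit fifth-order Runge–Kutta method for $\boldsymbol x$ and the force integrals;*
2. *in general, replacing $c_t$ in the term $a_kc_t(g_k)$ by its cubic Taylor polynomial at the start of the half step.*

The first choice gives a fully discrete method that uses a fixed number of evaluations of $f$, $\sigma$ and $g$ per step, and none of their derivatives. The second leaves only linear advection–diffusion problems with a prescribed velocity.

## III. Order Conditions

### A. Memory kernels

Eliminating the velocity puts both the equations and the scheme in the form (1) with

$$
v_k(t)=X_k(t)+w_k(t)+\int_0^tK_{k,F}(t,s)\,c_s(g_k)\,ds,\qquad w_k(t)=\bar v_k\int_{-\infty}^0K_{k,F}(t,s)\,ds. \tag{6}
$$

The $X_k$ are independent centered Gaussian processes with $E\,X_k(t)X_k(s)=\Theta K_{k,N}(t,s)$ for $s<t$. Each mode thus has a *noise kernel* and a *force kernel*, which we label by $e=(k,N)$ and $e=(k,F)$. We drop $k$ when discussing a single mode.

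For equation (2), both kernels equal

$$
K^0(t,s)=\tau^{-1}e^{-(t-s)/\tau}.
$$

For the scheme, let $r=(2\tau-h)/(2\tau+h)$ be the trapezoidal amplification factor. Then

$$
v^{i,n+1}=rv^{i,n}+2a\bigl(G^{i,n}+\sqrt{2\Theta/h}\,W^{i,n}\bigr).
$$

The thermal part of this recursion preserves the variance $\Theta/\tau$, as is known from [2]. We record $a$ in terms of $r$ and define $\kappa_j$:

$$
a=1-\frac{\tau(1-r)}h,\qquad \kappa_j=\frac{\tau(1-r)^2}{h}\,r^{j-1}\quad(j\ge1). \tag{7}
$$

Iterating the recursion shows that the forced part of $\xi^{i,n}$ is $\sum_{j=1}^n\kappa_jG^{i,n-j}$. The initial mean contributes $\bar v\sum_{j>n}\kappa_j$ to $\xi^{0,n}$. The thermal part is stationary, with variance $2a\Theta/h$ and covariance $\kappa_j\Theta/h$ at lag $j$.

Write $t=(n+x)h$ and $s=(n-j+y)h$ with $x,y\in[0,1)$, and set $\omega(x,y)=1+\varphi(x)\varphi(y)$. The numerical kernels are

$$
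K^1_N=\frac{\omega}{h}\bigl(\kappa_j\mathbf 1_{j\ge1}+2a\mathbf 1_{j=0}\bigr),\qquad
K^1_F=\frac{\omega}{h}\kappa_j\mathbf 1_{j\ge1}+\frac a{\tau_*}e^{-(t-s)/\tau_*}, \tag{8}
$$

in the limit $\tau_*\to0$. The last term represents the instantaneous force $a\,c_t(g)$. We keep $0<\tau_*\le h^2$ during the analysis, so that all kernels are functions.

### B. Why the trapezoidal rule works

The kernels $K^0$ and $K^1$ are not close when $\tau\lesssim h$, but their double integrals are. Define

$$
H(t,s)=\int_t^\infty\!\!\int_{-\infty}^sK(t',s')\,ds'dt',\qquad D=H^1-H^0,
$$

so that $H^0=\tau e^{-(t-s)/\tau}$. For two kernels $K$ and $K'$, define

$$
\mathcal B(H,H')=\frac1h\int_0^h\!\!\int_{-\infty}^tH(t,s)K'(t,s)\,ds\,dt.
$$

Finally, let $\zeta(x)=\int_0^x\varphi$ and $\gamma(x)=x(1-x)-\zeta(x)^2$.

**Lemma 3.** *Let $r$ be the trapezoidal factor, or let $\tau=h$ and $r=e^{-1}$ in (7) and (8). The following hold with absolute constants.*

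*(a) $|K^0|+|K^1|\le\bar K(t-s)$ for a function with $\int_0^\infty\bar K\le C$. On the diagonal, $(\partial_t-\partial_s)H^i=-2$ for $i=0,1$.*

*(b) $|D(t,s)|\le\mathcal E(t-s)$ for a function with*

$$
\mathcal E(u)\le Ch,\qquad u\,\mathcal E(u)\le Ch^2,\qquad\int_0^\infty\mathcal E\le Ch^2.
$$

*(c) $D(t,t)=2ah\gamma(x)$ for a noise kernel and $D(t,t)=a\tau_*$ for a force kernel. Moreover $\gamma(0)=\gamma(1)=\int_0^1\gamma=0$.*

*(d) Let $e$ be a noise kernel and $e'$ any kernel. With $\hat\tau=\frac h2\,\frac{1+r}{1-r}$,*

$$
\mathcal B(H_e^1,H_{e'}^1)-\mathcal B(H^0_e,H^0_{e'})=\tau\tau'\Bigl(\frac1{\tau+\tau'}-\frac1{\hat\tau+\hat\tau'}\Bigr)+O(h^2). \tag{9}
$$

Appendix C shows that, up to $O(h^2)$, the weak error is a linear combination of the differences (9). They involve $\tau\tau'/(\tau+\tau')$, the correlation time of a product of two modes. The trapezoidal factor is the unique $r$ with $\hat\tau=\tau$, and it removes the leading term of (9) for all pairs of modes at once.

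Exact sampling does not have this property. The step averages of a stationary Ornstein–Uhlenbeck process have the variance and covariances stated after (7), with $r=e^{-h/\tau}$. For this factor $\hat\tau=\frac h2\coth\frac h{2\tau}>\tau$.

**Proposition 4.** *Take two modes with $\tau_1=\tau_2=h$, $\Theta=1$ and $c_0=\delta_{\boldsymbol x_0}$, and let $f,\chi,g_k,\bar v_k$ vanish. Let $J=[\sigma_1\cdot\nabla,\sigma_2\cdot\nabla]$ and suppose that $J^2\psi(\boldsymbol x_0)\ne0$. In Algorithm 1, replace $\xi^0$ and $\xi^1$ by the exact step averages of two independent stationary solutions of (2). Then for every sufficiently small fixed $T$ there is $C_T>0$ such that the error in $E\,\psi(\boldsymbol x(T))$ is at least $C_Th$ for all small $h$.*

## IV. Fluctuating Hydrodynamics: Tracer Diffusion

On a periodic domain, consider the tracer model of [1,3]:

$$
\rho\,\partial_t\boldsymbol v+\nabla\pi=\eta\nabla^2\boldsymbol v+\nabla\cdot\bigl(\sqrt{2\eta\Theta}\,\boldsymbol{\mathcal W}\bigr)-\beta\rho c\,\boldsymbol g,\qquad\nabla\cdot\boldsymbol v=0,
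$$

$$
\partial_tc+(\boldsymbol\sigma\star\boldsymbol v)\cdot\nabla c=\chi\nabla^2c.
$$

Here $\boldsymbol\sigma$ is a smooth convolution filter, and the mean velocity is held at zero. As in the giant-fluctuation studies of [1], the stochastic mass flux is omitted.

Let $\boldsymbol e_k$ be real orthonormal divergence-free Fourier modes with $-\nabla^2\boldsymbol e_k=\lambda_k\boldsymbol e_k$. Expanding $\boldsymbol v=\sum_k(\eta\lambda_k)^{-1/2}v_k\boldsymbol e_k$ gives (1) and (2) with

$$
\tau_k=\frac{\rho}{\eta\lambda_k},\qquad\sigma_k=\frac{\boldsymbol\sigma\star\boldsymbol e_k}{\sqrt{\eta\lambda_k}},\qquad g_k=-\frac{\beta\rho\,\boldsymbol g\cdot\boldsymbol e_k}{\sqrt{\eta\lambda_k}}.
$$

The norms $\|\sigma_k\|_m$ decay faster than any power of $\lambda_k$, while $\|g_k\|_m$ grows polynomially. For a square-integrable mean initial flow, (3) therefore holds independently of the Fourier cutoff. At fixed $\eta$ and fixed buoyancy $\beta\rho\boldsymbol g$, Theorem 1 is uniform in the cutoff and in $\rho\in(0,\infty)$, and hence in the Schmidt number.

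The modes are needed only for the analysis. Let $\mathcal S\boldsymbol F$ be the mean-zero divergence-free solution of $(2\rho/h-\eta\nabla^2)\boldsymbol u+\nabla\pi=\boldsymbol F$.

> **Algorithm 2.** Algorithm 1 in physical variables.
>
> 1. For $i=0,1$, compute
> $$\boldsymbol\xi^i=\mathcal S\Bigl[\tfrac{2\rho}h\boldsymbol v^{i,n}+\nabla\cdot\bigl(\sqrt{2\eta\Theta/h}\,\boldsymbol W^{i,n}\bigr)\Bigr].$$
> 2. With the plus sign on the first half step and the minus sign on the second, solve
> $$\partial_tc+\boldsymbol\sigma\star\bigl(\boldsymbol\xi^0\pm\sqrt2\,\boldsymbol\xi^1-\mathcal S[\beta\rho c\boldsymbol g]\bigr)\cdot\nabla c=\chi\nabla^2c.$$
> Let $\bar c^{\,0}$ and $\bar c^{\,1}$ be the step averages of $c$ and $\varphi c$.
> 3. For $i=0,1$, set $\boldsymbol v^{i,n+1}=2\boldsymbol\xi^i-\boldsymbol v^{i,n}-2\mathcal S[\beta\rho\bar c^{\,i}\boldsymbol g]$.

Without gravity, a step takes two Stokes solves. With gravity, the second method of Proposition 2 takes at most twelve, all with the same matrix.

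## V. Conclusions

We have shown that one integrator is second-order weakly accurate for the nonlinear advective coupling in the inertial regime, the overdamped regime, and every mixture of the two. The reason is that the trapezoidal rule reproduces the joint correlation time of each pair of modes exactly, even when it resolves neither mode.

The theorem concerns smooth observables of the slow variable over a finite time. It does not cover state-dependent viscosity, walls, the stochastic mass flux in the continuum equation, or the spatial discretization of $c$. We have not tested the scheme numerically, so the practical size of the error constants remains to be determined.

## Appendix A: Properties of the kernels

We prove Lemma 3. Since $\zeta=\sqrt2\min(x,1-x)$,

$$
\int_0^1\varphi=\int_0^1\varphi\zeta=0,\qquad\int_0^1\zeta^2=\frac16,\qquad\Bigl(\int_0^1\zeta\Bigr)^2=\frac18,\qquad\int_0^1x\varphi=-\int_0^1\zeta. \tag{A1}
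$$

Let $\Gamma(x,y)=\min(x,y)-xy-\zeta(x)\zeta(y)$. Integrating (8) gives, for a noise kernel,

$$
H^1=\begin{cases}\tau r^{j-1}\bigl[(1-(1-r)x)(r+(1-r)y)-(1-r)^2\zeta(x)\zeta(y)\bigr],&j\ge1,\\[2pt]
\tau-h(1-a)(x-y)+2ah\,\Gamma(x,y),&j=0.\end{cases} \tag{A2}
$$

For a force kernel, delete the term with $\Gamma$ and add $a\tau_*e^{-(t-s)/\tau_*}$ in both cases. Part (c) follows from (A1) and (A2).

*Part (a).* We have $0<a<1$ and $\sum_j\kappa_j=1-a$. The sum $\sum_j|\kappa_j|$ equals $1-a$ if $r\ge0$ and $a$ if $r<0$. This gives $\bar K$. On the diagonal,

$$
-(\partial_t-\partial_s)H=\int_{-\infty}^tK(t,u)\,du+\int_t^\infty K(u,t)\,du.
$$

Since $\int_0^1\omega\,dy=1$, the right side is $2(1-a)+2a=2$ for the kernels (8). It is also $2$ for $K^0$.

*Part (b).* It suffices to obtain $\mathcal E(u)=Ch^2(\nu e^{-\nu u}+h^{-1}e^{-u/h})$ with some $0<\nu\le1/h$. The term containing $\tau_*$ is bounded by the second exponential.

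If $\tau\le h$, take $\nu=\tau/h^2$. Then $|r|\le e^{-\nu h}$ and $1/\tau\ge\nu$. Hence $H^0$ and the first line of (A2) are bounded by $C\tau e^{-\nu u}=Ch^2\nu e^{-\nu u}$, where $u=t-s$. The second line is $O(h)$ and occurs only for $u\le h$.

If $\tau>h$, take $\nu=1/(2\tau)$. Then $0\le-\log r-h/\tau\le C(h/\tau)^3$, which gives

$$
\tau|r^j-e^{-jh/\tau}|\le C\,\frac{h^2}\tau\,e^{-\nu jh}.
$$

Apart from the $\zeta\zeta$ term, the first line of (A2) is the bilinear interpolant of the grid values $\tau r^j$. The $\zeta\zeta$ term and the interpolation error for $H^0$ obey the same bound as above. For $j=0$, Taylor expansion and $a\le h/(2\tau)$ give $D=O(h^2/\tau)$, apart from the $\tau_*$ term.

*Part (d).* For $j\ge1$, (A1) and (A2) give

$$
\iint\omega H_e^1\,dx\,dy=\tau r^{j-1}\Bigl[\frac{(1+r)^2}4-\frac{(1-r)^2}8-\frac{(1-r)^2}8\Bigr]=\tau r^j.
$$

Over the unit square we also have

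$$
\iint\omega=1,\qquad\iint\omega\,|x-y|=\frac13-2\int\zeta^2=0,\qquad\iint\omega\,\Gamma=\frac1{12}+\Bigl(\frac16-\frac18\Bigr)-\frac18=0.
$$

If $e'$ is a noise kernel, its $j=0$ part therefore contributes $a'\tau$ to $\mathcal B$. If $e'$ is a force kernel, its exponential part contributes $a'\tau+O(\tau_*)$. This is because $|\partial_sH^1_e|\le C$ and $H_e^1(t,t)$ has mean $\tau$. Up to $O(h^2)$, we obtain

$$
\mathcal B(H_e^1,H_{e'}^1)=\tau\Bigl(a'+\sum_{j\ge1}\kappa_j'r^j\Bigr)=\tau-\frac{\tau\tau'}h\,\frac{(1-r)(1-r')}{1-rr'}=\tau-\frac{\tau\tau'}{\hat\tau+\hat\tau'}.
$$

Direct integration gives $\mathcal B(H_e^0,H_{e'}^0)=\tau-\tau\tau'/(\tau+\tau')$, which proves (9). ∎

## Appendix B: Uniform bounds on response functions

We interpolate between the equations and the scheme. For $\alpha\in[0,1]$, let $c$ solve (1) and (6) with

$$
K^\alpha=(1-\alpha)K^0+\alpha K^1,\qquad X=\sqrt{1-\alpha}\,X^0+\sqrt\alpha\,X^1,
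$$

where $X^0$ and $X^1$ are independent. For a given velocity, (1) transports $c_0$ by a Markov kernel, so the total variation stays at most one. The forces are therefore bounded, and Picard iteration on the force history gives a unique solution.

Comparing Gaussian baths through their kernels is familiar from open quantum systems [12]. The response functions below are of the kind used in [13]. The task here is to bound them uniformly in the $\tau_k$.

### 1. Stability

Let $\mathcal L_t=L_0+\sum_kv_k(t)\,\sigma_k\cdot\nabla$.

**Lemma 5.** *Fix $m\ge1$. Let $\hat c_t$ be any path of measures of total variation at most one. Suppose that $\mu$ starts from zero and solves*

$$
\frac d{dt}\mu_t(\psi)=\mu_t(\mathcal L_t\psi)+\sum_k\hat c_t(\sigma_k\cdot\nabla\psi)\int_0^tK^\alpha_{k,F}(t,s)\,\mu_s(g_k)\,ds+S_t(\psi),
$$

*where the source $S$ may contain impulses. Then*

$$
\sup_{t\le T}\|\mu_t\|_{-m}\le\Lambda\int_0^T\|S_t\|_{-m}\,dt.
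$$

*All moments of the random variable $\Lambda$ are bounded uniformly, and $\Lambda\le\exp C(1+\|X\|_{L^2})$. The same holds for $\tau_*=0$.*

*Proof.* We adapt the Gaussian argument of Cass, Litterer and Lyons [14]. Put

$$
Z_k(s,t)=\int_s^tX_k(u)\,du,\qquad\mathbb Z_{kl}(s,t)=\int_s^tZ_k(s,u)X_l(u)\,du.
$$

Lemma 3(a) gives $EZ_k^2\le C(t-s)$. For $k\ne l$, independence gives

$$
E\,\mathbb Z_{kl}^2=\iint E[Z_k(s,u)Z_k(s,u')]\,E[X_l(u)X_l(u')]\,du\,du'\le C(t-s)^2,
$$

while $\mathbb Z_{kk}=Z_k^2/2$. Gaussian hypercontractivity gives the corresponding bounds in every $L^p$.

Measure $Z$ in the $\ell^1$ norm with weights $\|\sigma_k\|_{m+4}$, and $\mathbb Z$ in the $\ell^1$ norm with the product weights. By (3) and Minkowski's inequality, their $L^p$ norms are $O(|t-s|^{1/2})$ and $O(|t-s|)$.

We use two facts from [15, Theorem 3.1 and Sec. 8.4]. Both hold in Banach spaces, so their constants do not depend on the number of modes.

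- These moment bounds imply bounded moments for the rough path norm
$$\sup_{s<t}\frac{|Z(s,t)|}{(t-s)^{2/5}}+\sup_{s<t}\frac{|\mathbb Z(s,t)|}{(t-s)^{4/5}}.$$
- The $2/5$-Hölder seminorm of a solution of $dq=F(q)\,dZ$ is bounded in terms of this norm, $T$ and $\|F\|_{C_b^2}$.

Let $\mathcal G$ be the set of $X\in L^2$ whose rough path norm is at most a constant, chosen so that $P(\mathcal G)\ge\frac12$. Let $\varrho$ be the $L^2$ distance from $X$ to $\mathcal G$. By Lemma 3(a) and Schur's test, the covariance operator of $X$ has norm at most $C$. Borell's isoperimetric inequality [16] then gives $P(\varrho>u)\le e^{-u^2/C}$. Also $\varrho\le\|X\|_{L^2}$, since $0\in\mathcal G$.

Choose $X'\in\mathcal G$ within distance $\varrho+1$ of $X$. The advecting field is $\sum_k\sigma_kX'_k+b_t$, where by (3)

$$
\int_0^T\|b_t\|_m\,dt\le C(1+\varrho).
$$

Let $\mathcal F$ be the flow of $\sum_k\sigma_kX_k'$ started at time $s$. Apply the second fact to the equations for $\mathcal F$ and its first $m+2$ spatial derivatives. In these equations, cut off the derivative variables outside a neighborhood of their initial values. It follows that, for a time $t_0\in(0,1]$ that is uniform in all parameters, these derivatives stay within $\frac12$ of those of the identity. The derivatives of $\mathcal F^{-1}$ up to order $m+2$ are then bounded as well.

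The propagator of $\mathcal L_t$ maps $\psi$ to $E_{\tilde W}\psi(\mathcal F_t(q_t))$, where $\tilde W$ is an auxiliary Brownian motion and, by Itô's formula,

$$
dq=\bigl[(\nabla\mathcal F^{-1})b+\chi\nabla^2\mathcal F^{-1}\bigr](\mathcal F(q))\,dt+\sqrt{2\chi}\,(\nabla\mathcal F^{-1})(\mathcal F(q))\,d\tilde W.
$$

Differentiate this equation $m$ times in the initial point and apply Gronwall's inequality to the moments. The propagator is then bounded on $C_b^m$ by a constant, on every interval of length at most $t_0$ on which $\int\|b\|_m\le1$. We can cover $[0,T]$ by at most $C(1+\varrho)$ such intervals.

Let $R=\int_0^T\|S\|_{-m}$ and $\mu^*(t)=\sup_{u\le t}\|\mu_u\|_{-m}$. On one of these intervals, starting at $s$, Duhamel's formula, Lemma 3(a) and (3) give

$$
\mu^*(t)\le C\Bigl(\mu^*(s)+R+\int_s^t\mu^*(u)\,du\Bigr).
$$

Thus $\mu^*+R$ grows by at most a constant factor on each interval, and we may take $\Lambda=e^{C(1+\varrho)}$. Only the total mass of the force kernel was used, so $\tau_*=0$ is allowed. ∎

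### 2. Insertions

An *insertion* is a pair $O=(L,p)$, where $L$ is a differential operator with $C_b^\infty$ coefficients and $p\in C_b^\infty$. Introduce a scalar $z$, initially zero and otherwise constant. To insert $O$ at time $t$ is to apply the jump

$$
c(\psi)\mapsto c(\psi+\varepsilon L\psi),\qquad z\mapsto z+\varepsilon\,c(p),
$$

where $\varepsilon$ is a formal parameter with $\varepsilon^2=0$. Each insertion has its own parameter, and the parameters commute.

Let $Y[O_1(s_1)\cdots O_n(s_n)]$ be the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $e^{z_T}\Phi[c]$. The *response function* is $\langle\cdots\rangle_\alpha=E\,Y[\cdots]$. The notation $O(t^-)O'(t)$ means that both insertions act at time $t$, with $O$ first.

For a set $\mathsf S$ of insertions, let $c^{\mathsf S}$ be the coefficient of $\prod_{i\in\mathsf S}\varepsilon_i$ in $c$. For nonempty $\mathsf S$ it solves the equation of Lemma 5 with $\hat c=c^\emptyset$. The source consists of the impulses $c^{\mathsf S\setminus i}(L_i\psi)$ and the terms

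$$
\sum_kc_t^{\mathsf S\setminus\mathsf S'}(\sigma_k\cdot\nabla\psi)\int_0^tK^\alpha_{k,F}(t,s)\,c_s^{\mathsf S'}(g_k)\,ds,\qquad\emptyset\ne\mathsf S'\subsetneq\mathsf S.
$$

We apply Lemma 5 by induction on $|\mathsf S|$, increasing $m$ at each stage. Since $Y$ is a polynomial in these coefficients, multiplied by bounded derivatives of $\Phi$, we obtain

$$
|\langle O_1(s_1)\cdots O_n(s_n)\rangle_\alpha|\le C\prod_i\|O_i\|. \tag{B1}
$$

Here $\|O\|$ is a $C^m$ norm of the coefficients of $O$, with $m$ depending only on $n$ and the orders of the operators.

### 3. Identities

Define

$$
[(L,p),(L',p')]=\bigl([L,L'],\,Lp'-L'p\bigr),\qquad V_k=(\sigma_k\cdot\nabla,0),\qquad V_*=(L_0,0)+\sum_kw_k(t)V_k.
$$

To each kernel associate a later insertion $P_e$ and an earlier insertion $Q_e$:

$$
P_{k,N}=P_{k,F}=V_k,\qquad Q_{k,N}=\Theta V_k,\qquad Q_{k,F}=(0,g_k).
$$

**Lemma 6.** *With dots denoting other fixed insertions,*

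$$
\langle O(t^-)O'(t)\cdots\rangle-\langle O'(t^-)O(t)\cdots\rangle=\langle[O,O'](t)\cdots\rangle, \tag{B2}
$$

$$
\partial_\alpha\langle\cdots\rangle=\sum_e\iint_{0<s<t<T}(K_e^1-K_e^0)\langle Q_e(s)P_e(t)\cdots\rangle\,ds\,dt+\sum_k\int_0^T(w_k^1-w_k^0)\langle V_k(t)\cdots\rangle\,dt. \tag{B3}
$$

*Between the other insertion and observation times, $\langle O(t)\cdots\rangle$ is absolutely continuous in $t$, and*

$$
\begin{aligned}
\partial_t\langle O(t)\cdots\rangle=\langle[V_*,O](t)\cdots\rangle&+\sum_e\int_0^tK_e^\alpha(t,u)\,\langle Q_e(u)\,[P_e,O](t)\cdots\rangle\,du\\
&+\sum_e\int_t^TK^\alpha_e(u,t)\,\langle[Q_e,O](t)\,P_e(u)\cdots\rangle\,du.
\end{aligned} \tag{B4}
$$

*Proof.* Composing two jumps in both orders gives (B2). For the other identities we use three rules.

(i) By superposition, an infinitesimal change $\delta v_k$ changes $Y[\cdots]$ by $\int\delta v_k(u)\,Y[V_k(u)\cdots]\,du$.

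(ii) Inserting $(0,p)$ at time $s$ multiplies $e^{z_T}\Phi$ by $c_s(p)$.

(iii) Gaussian integration by parts and rule (i) give

$$
E\bigl[X_k(t)Y[\cdots]\bigr]=\int_0^TE[X_k(t)X_k(u)]\,\langle V_k(u)\cdots\rangle\,du.
$$

This is justified because, by Lemma 5, $Y$ and its gradient grow at most exponentially in $\|X\|_{L^2}$.

To prove (B3), differentiate (6) in $\alpha$. Rules (i) and (ii) give the force and mean terms. Integration by parts in $X^0$ and $X^1$ turns the term containing $\partial_\alpha X$ into half the integral of the covariance difference over the square. By symmetry this is the integral over $s<t$.

To prove (B4), let $c$ be the solution with $O=(L,p)$ inserted at $t''$. Take $t'<t''$ with no insertion or observation in between. On $[t',t'')$ set

$$
\tilde c(\psi)=c(\psi+\varepsilon L\psi),\qquad\tilde z=z+\varepsilon c(p),
$$

and set $(\tilde c,\tilde z)=(c,z)$ elsewhere. The new path gives the same observable and has its jump at $t'$. It satisfies the equations with the additional sources $\varepsilon c_t([\mathcal L_t,L]\psi)$ and $\varepsilon c_t(\mathcal L_tp)$ on $(t',t'')$. On that interval the force is also changed by $-\varepsilon c_t(Lg_k)$.

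By superposition, $Y[O(t'')\cdots]-Y[O(t')\cdots]$ is the integrated response to these terms. Since $[Q_{k,F},O]=(0,-Lg_k)$, the change in the force gives the force part of the last sum in (B4). Now substitute (6) into $\mathcal L_t$. The terms $L_0$ and $w_k$ give $V_*$. By rule (ii), the memory integral gives the force part of the first sum. By rule (iii), $X_k$ gives the noise parts of both sums. ∎

By (B1), (B4) and Lemma 3(a), response functions are uniformly Lipschitz in their insertion times, as long as the ordering of all insertion and observation times is fixed.

The proof of (B3) also gives

$$
\partial_\Theta\langle\cdots\rangle=\sum_k\iint_{s<t}K^\alpha_{k,N}\,\langle V_k(s)V_k(t)\cdots\rangle\,ds\,dt
$$

for insertions that do not depend on $\Theta$. Hence (B1) holds for every $\Theta$-derivative.

## Appendix C: Second-order weak accuracy

Below we use only Lemma 3, the bound (B1), and the identities (B2)–(B4). These identities are linear in the response functions, with coefficients polynomial in $\Theta$. All estimates can therefore be read in the $C^\ell[0,1]$ norm in $\Theta$. An estimate involving the kernel $e$ carries the weight $\|P_e\|\|Q_e\|$. These weights are summable by (3), and we suppress them.

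### 1. Integration by parts

Fix $e$ and let $M(t,s)=\langle Q_e(s)P_e(t)\cdots\rangle_\alpha$. The observation times and the other insertion times divide $\{0<s<t<T\}$ into a bounded number of triangles and rectangles, which we call cells. On each cell $M$ is uniformly Lipschitz.

Write $M_t$ using (B4) and differentiate it in $s$. Every integrand is Lipschitz in $s$, except that in the first sum it jumps at $s=u$. The jump is given by (B2). Hence

$$
M_{ts}=\sum_{e'}K^\alpha_{e'}(t,s)\,\bigl\langle[Q_{e'},Q_e](s)\,[P_{e'},P_e](t)\cdots\bigr\rangle_\alpha+O(1). \tag{C1}
$$

In particular $\iint|M_{ts}|\le C$, and $M_t$ has a trace on the diagonal. The same argument applies to $M_s$.

We have $K_e^1-K_e^0=-D_{ts}$, where $D=D_e$. On each cell we integrate the identity

$$
D_{ts}M-DM_{ts}=\tfrac12\partial_t(D_sM-DM_s)+\tfrac12\partial_s(D_tM-DM_t). \tag{C2}
$$

The diagonal contributes $\frac12\int[(D_t-D_s)M-D(M_t-M_s)]\,dt$, and $D_t=D_s$ there by Lemma 3(a). On a horizontal or vertical side, one more integration by parts leaves corner values of $DM$ and an integral of $D$ against a tangential derivative of $M$. That integral is $O(h^2)$ by Lemma 3(b). Therefore

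$$
\iint(K^1_e-K_e^0)M=-\iint DM_{ts}+\frac12\int_0^TD\,(M_t-M_s)\big|_{s=t}\,dt+O\Bigl(h^2+\sum_{\rm corners}|D|\Bigr). \tag{C3}
$$

Since $w_k^1-w_k^0=-\bar v_k\,\partial_tD_{k,F}(t,0)$, one integration by parts bounds the last term of (B3) by the same remainder.

Because $|D|\le Ch$, equations (B3) and (C3) give a first estimate, valid for any insertions at any times:

$$
\langle\cdots\rangle_\alpha=\langle\cdots\rangle_0+O(h). \tag{C4}
$$

From now on there are no extra insertions. The corners then have coordinates in $\{0,T_1,\dots,T_I\}$. At a corner on the diagonal, $|D|\le h^2$ by Lemma 3(c). At any other corner, $|D|\le Ch^2/(t-s)$ by Lemma 3(b). The remainder in (C3) is thus $O(h^2)$.

### 2. The diagonal term

For a force kernel this term is $O(\tau_*)=O(h^2)$. For a noise kernel $D(t,t)=2ah\gamma(x)$, so it suffices to show that

$$
\int_0^T\gamma(x)\,R(t)\,dt=O(h),\qquad R=M_t|_{s=t}\ \text{ or }\ M_s|_{s=t}. \tag{C5}
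$$

Call a function *slow* if the sum of its oscillations over the open time steps is $O(1)$. Since $\gamma$ has mean zero, slow functions satisfy (C5).

By (B4), $R$ is a sum of terms

$$
N(t),\qquad w_l(t)N(t),\qquad\int_0^tK^\alpha_{e'}(t,u)N(t,u)\,du,\qquad\int_t^TK_{e'}^\alpha(u,t)N(t,u)\,du,
$$

where each $N$ is bounded and Lipschitz on cells. The first two are slow, because $w_l$ is a combination of decaying exponentials and a function that is constant on each step. In the integrals we separate the parts of $K^\alpha_{e'}$.

*Exponential parts.* These are convolution kernels of bounded mass. For each fixed lag $u'$, the function $t\mapsto N(t,t\mp u')$, extended by zero, has uniformly bounded variation. The integral therefore has bounded variation and is slow.

*Parts with $j\ge1$.* The term $1$ in $\omega$ gives a function that is uniformly Lipschitz on each step. The term $\varphi(x)\varphi(y)$ gives $O(h)$, because $\varphi$ has mean zero and $N(t,\cdot)$ is Lipschitz on the step being integrated. Both are slow.

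*The part with $j=0$.* Up to $O(h)$, we may freeze $N$ within the step, separately on each side of $u=t$. The remaining factors are

$$
2a'\int_0^x\omega\,dy=a'\bigl(1-\gamma'(x)\bigr),\qquad2a'\int_x^1\omega\,dy=a'\bigl(1+\gamma'(x)\bigr).
$$

Both are orthogonal to $\gamma$, since $\int_0^1\gamma=\int_0^1\gamma\gamma'=0$.

This proves (C5), so the diagonal term is $O(h^2)$.

### 3. The interior term

The $O(1)$ term in (C1) contributes $O(h^2)$ by Lemma 3(b). For the rest, define

$$
N^\alpha_{ee'}(t)=\bigl\langle[Q_{e'},Q_e](t^-)\,[P_{e'},P_e](t)\bigr\rangle_\alpha.
$$

This function is symmetric in $e$ and $e'$. It vanishes if $e=e'$, and also if both are force kernels.

We replace the response function in (C1) by $N^\alpha_{ee'}(t)$ and extend the $s$ integral to $-\infty$. In triangular cells the response function changes by $O(t-s)$. All other affected pairs $(s,t)$ straddle $0$ or an observation time, and at lag $u$ they have measure at most $Cu$. The total cost is therefore at most

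$$
C\int_0^\infty u\,\mathcal E_e(u)\,\bar K_{e'}(u)\,du\le Ch^2.
$$

The function $t\mapsto\int_{-\infty}^tD_eK^\alpha_{e'}\,ds$ is $h$-periodic and $O(h)$, with mean $\mathcal B(D_e,H^\alpha_{e'})$. Since $N^\alpha_{ee'}$ is Lipschitz on each step, replacing this function by its mean costs $O(h^2)$. By (C4), replacing $N^\alpha$ by $N^0$ also costs $O(h^2)$. We conclude that

$$
\partial_\alpha E\,\Phi=-\sum_{e,e'}\mathcal B(D_e,H^\alpha_{e'})\int_0^TN^0_{ee'}\,dt+O(h^2). \tag{C6}
$$

### 4. Proof of Theorem 1

Apply (C2) to two functions $H$ and $H'$ on a large triangle, and divide by its side length. The horizontal and vertical sides contribute nothing in the limit. By Lemma 3(a),

$$
\mathcal B(H,H')-\mathcal B(H',H)=\frac1h\int_0^h(H-H')(t,t)\,dt.
$$

By Lemma 3(c), the right side is $\tau-\tau'+O(h^2)$ for exact and numerical kernels alike. Writing $B_{ij}=\mathcal B(H_e^i,H_{e'}^j)$, we get

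$$
\int_0^1\mathcal B(D_e,H_{e'}^\alpha)\,d\alpha=\tfrac12(B_{11}+B_{10}-B_{01}-B_{00}),
$$

$$
\int_0^1\mathcal B(D_{e'},H_e^\alpha)\,d\alpha=\tfrac12(B_{11}-B_{10}+B_{01}-B_{00})+O(h^2).
$$

The mixed terms cancel in the sum. Integrating (C6) in $\alpha$ gives a sum over unordered pairs:

$$
E\,\Phi\big|_{\alpha=1}-E\,\Phi\big|_{\alpha=0}=-\sum_{\{e,e'\}}\bigl[\mathcal B(H_e^1,H^1_{e'})-\mathcal B(H_e^0,H_{e'}^0)\bigr]\int_0^TN^0_{ee'}\,dt+O(h^2). \tag{C7}
$$

Every contributing pair contains a noise kernel, which we take as $e$. For the trapezoidal factor $\hat\tau=\tau$, so each bracket is $O(h^2)$ by (9).

It remains to let $\tau_*\to0$ at fixed $h$. The function $c^h_t(g_k)$ is Lipschitz in $t$, so its exponential average converges to it in $L^1$. Lemma 5, applied to the difference of the two solutions, gives pathwise convergence to $c^h$. The expectations converge because $\Phi[c]$ is bounded. Their $\Theta$-derivatives converge as well, because derivatives of every order are bounded uniformly in $\tau_*$. This proves (4). ∎

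## Appendix D: Inexact half steps and exact sampling

*Proof of Proposition 2.* On each half step, let $\tilde c$ be the exact solution started from the computed data. It solves the same equations as $c^h$, with the same $X$, except for jumps equal to the local errors and for the errors in the force averages.

Since $\sum_j|\kappa_j|\le1$, an error $\delta$ in $\int c\,dt$ changes $v_k$ by a function of $L^1$ norm at most $C\|g_k\|_m\|\delta\|_{-m}$. Thus $\mu=\tilde c-c^h$ satisfies Lemma 5 with $\hat c=\tilde c$. The total source is $O(h^2)$ in root mean square. The Cauchy–Schwarz inequality gives $E|\Phi[\tilde c]-\Phi[c^h]|\le Ch^2$.

For the two methods, put $\Xi=1+\sum_k\|\sigma_k\|_{m'}(|\xi_k^0|+|\xi_k^1|)$ with $m'$ fixed and sufficiently large. The thermal part of $\xi_k$ has variance at most $2/h$, and the remaining part is bounded by $C(|\bar v_k|+\|g_k\|_0)$. Hence $\Xi=O(h^{-1/2})$ in every $L^p$.

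The Runge–Kutta local errors are at most $C(h\Xi)^6e^{Ch\Xi}$. For the Taylor method, repeated use of (1) gives $\|\partial_t^4c\|_{-8}\le C\Xi^4$. The error in the advecting field is then $O(h^4\Xi^4)$, and the local errors are at most $Ch^5\Xi^4e^{Ch\Xi}$. Both bounds are $O(h^3)$ in root mean square. Neither method increases the total variation. ∎

*Proof of Proposition 4.* The noise kernels are given by (8) with $r=e^{-1}$, so Lemma 3 and (C7) apply. Only the pair of noise kernels contributes. By (9), the error is

$$
-h\bigl(\tfrac12-\tanh\tfrac12\bigr)\int_0^TN(t)\,dt+O(h^2),\qquad N(t)=\bigl\langle(J,0)(t^-)\,(J,0)(t)\bigr\rangle_0.
$$

The function $N$ is Lipschitz, uniformly in $h$ and in $T\le1$, and $N(T)=E\,J^2\psi(\boldsymbol x(T))$. Applying (B4) with $\Phi=1$ and $O=(0,J^2\psi)$ gives $N(T)=J^2\psi(\boldsymbol x_0)+O(T)$. Therefore

$$
\int_0^TN\,dt=T\,J^2\psi(\boldsymbol x_0)+O(T^2)
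$$

uniformly in $h$. This is bounded away from zero for small fixed $T$, and $\tanh\frac12<\frac12$. ∎

## References

1. S. Delong, Y. Sun, B. E. Griffith, E. Vanden-Eijnden and A. Donev, *Multiscale temporal integrators for fluctuating hydrodynamics*, Phys. Rev. E 90, 063312 (2014); arXiv:1410.0240.
2. S. Delong, B. E. Griffith, E. Vanden-Eijnden and A. Donev, *Temporal integrators for fluctuating hydrodynamics*, Phys. Rev. E 87, 033302 (2013).
3. A. Donev, T. G. Fai and E. Vanden-Eijnden, *A reversible mesoscopic model of diffusion in liquids: from giant fluctuations to Fick's law*, J. Stat. Mech., P04004 (2014).
4. P. J. Atzberger, P. R. Kramer and C. S. Peskin, *A stochastic immersed boundary method for fluid-structure dynamics at microscopic length scales*, J. Comput. Phys. 224, 1255 (2007).
5. C.-E. Bréhier and S. Rakotonirina-Ricquebourg, *On asymptotic preserving schemes for a class of stochastic differential equations in averaging and diffusion approximation regimes*, arXiv:2011.02341.
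6. C.-E. Bréhier, D. Cohen and T. Jahnke, *Splitting integrators for stochastic Lie–Poisson systems*, arXiv:2111.07387.
7. C.-E. Bréhier, *Uniform error bounds for numerical schemes applied to multiscale SDEs in a Wong–Zakai diffusion approximation regime*, arXiv:2208.00448.
8. C.-E. Bréhier, *Uniform strong and weak error estimates for numerical schemes applied to multiscale SDEs in a Smoluchowski–Kramers diffusion approximation regime*, arXiv:2208.00447.
9. A. Laurent, *A uniformly accurate scheme for the numerical integration of penalized Langevin dynamics*, arXiv:2110.03222.
10. M. Ninomiya and S. Ninomiya, *A new weak approximation scheme of stochastic differential equations and the Runge–Kutta method*, arXiv:0709.2434.
11. G. A. Pavliotis and A. M. Stuart, *Multiscale Methods: Averaging and Homogenization* (Springer, 2008).
12. F. Mascherpa, A. Smirne, S. F. Huelga and M. B. Plenio, arXiv:1611.03377; K. Liu and J. Lu, arXiv:2408.04009.
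13. P. C. Martin, E. D. Siggia and H. A. Rose, *Statistical dynamics of classical systems*, Phys. Rev. A 8, 423 (1973).
14. T. Cass, C. Litterer and T. Lyons, *Integrability and tail estimates for Gaussian rough differential equations*, Ann. Probab. 41, 3026 (2013).
15. P. K. Friz and M. Hairer, *A Course on Rough Paths*, 2nd ed. (Springer, 2020).
16. C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30, 207 (1975).
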